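\documentclass[a4paper,11pt]{amsart}

\usepackage{amsfonts}
\usepackage{amssymb}

\newcommand{\C}{\mathbb{C}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\frg}{\mathfrak{g}}
\newcommand{\Diff}{{\rm Diff}\,(\mathbb{C}^n,0)}
\newcommand{\Diffone}{{\rm Diff}_1(\mathbb{C}^n,0)}
\newcommand{\fields}{\widehat{\mathfrak{X}}}
\newcommand{\GL}{{\rm GL}}
\newcommand{\id}{{\rm id}}
\newcommand{\Acc}{{\rm Acc}}
\newcommand{\Exp}{{\rm Exp}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}

\begin{document}

\title[Discrete orbits and solvability]{Discrete orbits and solvable subgroups of $\Diff$: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof that a subgroup of $\Diff$ with locally discrete orbits is virtually solvable, and that almost
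every point near the origin is recurrent for a non-solvable group tangent to the identity. These theorems are due to
Rebelo and Reis for $n=2$ and to Rib\'on for all~$n$. The classification of solvable Lie algebras of vector fields,
on which both earlier proofs rest, is replaced by a dimension count in a space of linear differential operators.
\end{abstract}

\maketitle

\section{Introduction}

The aim of this paper is to give a simpler proof of the two main theorems of Rebelo and Reis \cite{RR} on groups of germs
of holomorphic diffeomorphisms. The argument works in every dimension and makes no use of finite generation.
We state the theorems first and then compare the proof with the earlier ones.

Let $\Diff$ be the group of germs of holomorphic diffeomorphisms fixing $0 \in \C^n$. A subgroup $G$ acts near the origin
through a pseudogroup of representatives of its elements. A point is {\it recurrent}\, if it is not isolated in its own orbit,
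and $G$ has {\it locally discrete orbits}\, if some pseudogroup representing it has no recurrent point; see Section~2.1.
As in \cite{RR}, {\it virtually solvable}\, means having a solvable subgroup which is normal and of finite index.

\vspace{0.2cm}

\noindent {\bf Theorem~A}. {\sl Every subgroup of $\Diff$ with locally discrete orbits is virtually solvable.}

\vspace{0.2cm}

In the subgroup $\Diffone$ of germs tangent to the identity, non-solvability forces most points to be recurrent.

\vspace{0.2cm}

\noindent {\bf Theorem~B}. {\sl Let $\calP$ be a pseudogroup representing a non-solvable subgroup of $\Diffone$.
Then there is a ball about the origin in which every point outside a countable union of proper analytic subsets
is recurrent for~$\calP$.}

\vspace{0.2cm}

\noindent {\bf Remark}. Neither statement is new. For $n=2$ they are Theorems~A and~B of \cite{RR}, including the extension
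to infinitely generated groups given there. For arbitrary~$n$ they were proved by Rib\'on \cite{Ribon}, whose results have recently
been applied to the stability of compact leaves of holomorphic foliations \cite{Ribon2026}.

\vspace{0.2cm}

Both earlier proofs, like the present one, start from an idea of Ghys \cite{Ghys}: iterated commutators of maps close to the
identity converge to the identity on a fixed ball. The difficulty is algebraic. Only some of the elements of each derived group
arise in this way, and one has to show that they do not all become trivial when the group is not solvable.
Rebelo and Reis achieve this for $n=2$ by a long case analysis, based on the classification of solvable Lie algebras of formal vector fields
due to Martelo and Rib\'on \cite{MR}. The work closest to ours is \cite{Ribon}. Rib\'on observed that the problem
becomes easier if more commutators are allowed at each step, in an amount depending only on~$n$, since a certain increasing chain
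of subgroups then has time to stabilize in a weak sense. To prove this stabilization he uses the classification in \cite{MR}
to attach lexicographically ordered invariants to the subgroups, and constructs solvable extensions of their Lie algebras which are
normalized by the remaining generators.

We keep Rib\'on's idea of allowing more commutators, but we need no classification, no extensions and no normalizers.
The new point is the following. Solvability of a Lie algebra of vector fields in $n$ variables amounts to the vanishing of one
iterated bracket, of depth~$2n$. In each of its arguments this bracket is a {\it linear differential operator}\, of order at most~$2n$.
Such operators form a vector space of {\it finite dimension}\, over the field of formal meromorphic functions, and
diffeomorphisms act on this space. Hence, if the bracket vanishes on the conjugates of some vector fields by words of a certain bounded length, then it vanishes on
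all their conjugates. The last step is a familiar stabilization of a chain of subspaces, akin to the ``escape from subvarieties'' of \cite{EMO}.
The bound $2n$ is due to \cite{MR}; we include its short proof.

To pass from Theorem~B to Theorem~A one must deal with the linear parts. This is done with Kleinian groups and stable manifolds in \cite{RR},
while the study of linear parts in \cite{Ribon} draws on the Tits alternative. None of these tools is used here. As in \cite{Ribon}, we distinguish
two cases according to whether all eigenvalues have modulus~$1$. If they do not, we follow the plan of \cite{RR}, which is to send an
orbit towards the origin, bring it back to a compact set and apply Zorn's lemma; a single invariant cone is enough to carry this out.
If they do, classical arguments of Burnside and Frobenius show that the iterated commutators are non-trivial.
We do not recover the auxiliary theorem of \cite{RR} on pseudo-solvability in Ghys's original sense, nor all the further
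non-discreteness criteria of \cite{Ribon}. They are not needed for Theorems~A and~B.

Section~2 fixes the terminology, states the algebraic result (Theorem~\ref{algebraic}) and recalls some textbook facts on
algebraic groups. Theorems~A and~B are deduced from Theorem~\ref{algebraic} in Section~3. Section~4 contains two lemmas on vector fields, from
which Theorem~\ref{algebraic} is derived in Section~5. No result of \cite{RR}, \cite{Ribon} or \cite{MR} is used without proof.

\section{Basic notions}

We write $[f,g]=fgf^{-1}g^{-1}$, and we denote by $D^kG$ and $D^k\frg$ the derived series of a group $G=D^0G$ and of a Lie algebra
$\frg=D^0\frg$. The derivative of $g$ at the origin is $D_0g$, and $D_0G \subset \GL(n,\C)$ is the group of linear parts of $G \subset \Diff$.

\subsection{Pseudogroups and sets of commutators}

A {\it pseudogroup}\, on an open neighborhood $U$ of $0 \in \C^n$ is a collection $\calP$ of biholomorphisms between open subsets of $U$
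which contains $\id_U$ and is stable under inversion, restriction to open subsets, and composition wherever it is defined.
We say that $\calP$ {\it represents}\, $G \subset \Diff$ if each element of $G$ is the germ at~$0$ of a member of $\calP$.
In this case $\calP$ represents all subgroups of $G$ as well. The pseudogroups of \cite{RR}, generated on a small neighborhood
by representatives of finitely many generators, are the basic example.

The orbit $\calO(p)$ of $p \in U$ is the set of its images under the members of $\calP$ defined at~$p$. Let $\Acc(p)$ be the set of
points $q \in U$ which are limits of sequences in $\calO(p)\setminus\{q\}$. Thus $p$ is recurrent if and only if $p \in \Acc(p)$.
The set $\Acc(p)$ is closed in $U$ and invariant under $\calP$, so that
\begin{equation}
q \in \Acc(p) \;\Longrightarrow\; \Acc(q) \subset \Acc(p). \label{nested}
\end{equation}

A subset $S$ of a group is called {\it symmetric}\, if $\id \in S = S^{-1}$. We denote by $S^k$ the set of products of $k$ elements
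of~$S$, with $S^0=\{\id\}$. The following constants are fixed for the whole paper:
$$
N = n\binom{3n}{n}, \qquad m = 2N+1, \qquad \delta = \frac{1}{32m^2}.
$$

\begin{defi}
Given a finite symmetric set $S \subset \Diff$, we put $S(0)=S$ and
$$
S(j+1) = \{\, [f,g] \; ; \; f,g \in S(j)^m \,\}.
$$
\end{defi}

Each $S(j)$ is again finite and symmetric. The algebraic core of the paper is:

\begin{theorem}
\label{algebraic}
If a finite symmetric set $S \subset \Diffone$ generates a non-solvable group, then so does $S(1)$.
Consequently $S(j) \neq \{\id\}$ for every~$j$.
\end{theorem}

\subsection{Algebraic groups and formal vector fields}

We use the following standard facts on complex linear algebraic groups; see \cite[Chapters~I and~II]{Borel} for (a) and (b),
and \cite[Chapter~14]{Milne} for~(c).
\begin{itemize}
\item[(a)] The identity component of an algebraic group is open, normal and of finite index. A connected algebraic group is
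irreducible and has no proper closed subgroup of finite index.
\item[(b)] If $H$ is the Zariski closure of a group $\Gamma$, then $D^kH$ is the Zariski closure of $D^k\Gamma$. If $H$ is connected
with Lie algebra $\mathfrak{h}$, then $D^kH$ is connected with Lie algebra $D^k\mathfrak{h}$.
\item[(c)] The exponential map of a unipotent algebraic group is bijective. It induces a bijection between Lie subalgebras and
Zariski-closed subgroups, all of which are connected.
\end{itemize}

Let $\fields$ be the Lie algebra of vector fields $X=\sum_i X_i\,\partial/\partial z_i$ with $X_i \in \C[[z_1,\ldots,z_n]]$,
and let $K$ be the field of fractions of $\C[[z_1,\ldots,z_n]]$. We give $\fields$ the Krull topology, in which a sequence converges
when each of its finite jets is eventually constant. The bracket is continuous. A germ $g$ acts on $\fields$ by
$g_*X=(Dg\cdot X)\circ g^{-1}$.

Every $g \in \Diffone$ is the formal time-one map $\Exp(X)$ of a unique $X=\log g \in \fields$ of order at least~$2$ at the origin,
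and $\log(hgh^{-1})=h_*\log g$. The operator $g^*=(g^{-1})_*$ on $\fields$ is the exponential of ${\rm ad}\,X$, which strictly raises orders.
Taking the logarithm, we obtain the Krull-convergent expansion
\begin{equation}
[\log g, Y] = \sum_{k\geq 1} \frac{(-1)^{k+1}}{k}\,(g^*-1)^k\,Y, \qquad Y \in \fields. \label{logarithm}
\end{equation}

\begin{lemma}
\label{dictionary}
Let $G$ be the group generated by a set $\Sigma \subset \Diffone$, and let $\frg$ be the complex Lie algebra generated by $\log\Sigma$.
Then $D^kG=\{\id\}$ if and only if $D^k\frg=0$.
\end{lemma}

\begin{proof}
Each condition holds if and only if it holds at the level of $l$-jets for every~$l$. The $l$-jets of elements of $\Diffone$ form
a unipotent algebraic group. Its Lie algebra consists of the $l$-jets of vector fields of order at least~$2$ (up to the sign of the bracket),
and its exponential is induced by $\Exp$. By~(c), the smallest closed subgroup containing the $l$-jets of $\Sigma$ is connected,
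and its Lie algebra is the algebra of $l$-jets of~$\frg$. Now apply~(b).
\end{proof}

\section{Proof of Theorems~A and~B}

In this section $\calP$ is a pseudogroup representing $G \subset \Diff$. We assume Theorem~\ref{algebraic} and Lemma~\ref{length},
whose proofs are independent of this section. The first step is Ghys's convergence argument \cite{Ghys}, with the commutator
estimate of Loray and Rebelo \cite{LR}. Let $B_r$ be the open Euclidean ball of radius $r$ about~$0$, and let $\Vert\cdot\Vert$ be
the Euclidean operator norm.

\begin{prop}
\label{convergence}
Let $S \subset G$ be a finite symmetric set with $\Vert D_0s-I\Vert<\delta$ for all $s \in S$. After a homothety of the coordinates, the following hold.
\begin{enumerate}
\item Every $g \in S(j)$ has a representative in $\calP$ defined on $B_{1/2}$ and satisfying $|g(z)-z|\leq 2^{-j}\delta$ there.
\item If $S(j)\neq\{\id\}$ for every~$j$, then all points of $B_{1/2}$ outside a countable union of proper analytic subsets are recurrent.
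\end{enumerate}
\end{prop}

\begin{proof}
Say that a set of germs is {\it $(r,\epsilon)$-small}\, if each of its elements has a representative in $\calP$ which is defined on $B_r$
and moves points by at most~$\epsilon$. Since $s(tz)/t \to D_0s\cdot z$ uniformly on $B_1$ as $t \to 0$, we may assume that $S$ is $(1,\delta)$-small.

Suppose that $S(j)$ is $(r,\epsilon)$-small with $r>8m^2\epsilon$. Put $\eta=m\epsilon$ and $\rho=r-\eta-4m\eta$. The symmetric set $S(j)^m$ is
$(r-\eta,\eta)$-small. Let $f=\id+\varphi$ and $g=\id+\psi$ be two of its elements. By Cauchy's estimate, $\Vert D\varphi\Vert$ and
$\Vert D\psi\Vert$ are at most $1/(4m)$ on $B_\rho$. For $z \in B_{\rho-3\eta}$, the points $w=f^{-1}(g^{-1}(z))$, $f(w)$ and $g(w)$ lie in $B_\rho$,
and $g(f(w))=z$ by the identity theorem. Hence
\begin{align*}
|[f,g](z)-z| &= |f(g(w))-g(f(w))| \\
&\leq |\varphi(g(w))-\varphi(w)|+|\psi(f(w))-\psi(w)| \leq \frac{2\eta}{4m}=\frac{\epsilon}{2}.
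\end{align*}
As $\rho-3\eta \geq r-8m^2\epsilon$, the set $S(j+1)$ is $(r-8m^2\epsilon,\epsilon/2)$-small. Starting from $(1,\delta)$, the total loss of
radius is $\sum_{j\geq0} 8m^2\,2^{-j}\delta=1/2$. This proves~(1).

For (2), pick $g_j \in S(j)\setminus\{\id\}$. The fixed points of $g_j$ form a proper analytic subset of $B_{1/2}$. If $p \in B_{1/2}$ lies in none of
these subsets, then $g_j(p)\neq p$ and $g_j(p)\to p$.
\end{proof}

\begin{proof}[Proof of Theorem~B]
By Lemmas~\ref{dictionary} and~\ref{length}, every solvable subgroup $H$ of $\Diffone$ satisfies $D^{2n}H=\{\id\}$.
If $G \subset \Diffone$ is not solvable, then $D^{2n}H\neq\{\id\}$ for some finitely generated $H \subset G$, and this $H$ is therefore not solvable.
Apply Theorem~\ref{algebraic} and Proposition~\ref{convergence} to a finite symmetric generating set of~$H$.
\end{proof}

We turn to the linear parts, beginning with the case of an eigenvalue off the unit circle.

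\begin{lemma}
\label{hyperbolic}
Suppose that $\Gamma=D_0G$ has connected Zariski closure and that some $A \in D^1\Gamma$ has an eigenvalue of modulus different from~$1$.
Then $\calP$ has a recurrent point.
\end{lemma}

\begin{proof}
Write $\C^n=E\oplus F$, where $E$ is the sum of the generalized eigenspaces of $A$ for the eigenvalues of modulus greater than~$1$, and $F$ is the sum of the others.
Since $\det A=1$, we have $E\neq0$. Choose constants $a>b>1$ and norms on $E$ and $F$ such that
$$
|Ax|\geq a|x| \quad (x \in E), \qquad |Ay|\leq b|y| \quad (y \in F).
$$
In this proof we use the norm $|x+y|=\max(|x|,|y|)$ and the closed cone $C=\{x+y \; ; \; |y|\leq|x|\}$.

Take $f \in \calP$ fixing $0$ with $D_0f=A$. Let $\Delta=\{|z|\leq r\}$ be contained in the domain and in the image of~$f$,
and so small that $|f(z)-Az|\leq\frac{a-b}{2}|z|$ on~$\Delta$. Put $\lambda=\frac{a+b}{2}>1$. For $z \in C\cap\Delta$, the $E$-component of $f(z)$
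has norm at least $\lambda|z|$ and its $F$-component has norm at most $\lambda|z|$. Thus, for some constant $M>1$,
\begin{equation}
f(z)\in C \quad\text{and}\quad \lambda|z|\leq|f(z)|\leq M|z| \qquad (z \in C\cap\Delta). \label{cone}
\end{equation}
Let $W$ be the set of points $z$ such that $f^{-k}(z)$ is defined and lies in $C\cap\Delta$ for every $k\geq0$. It is compact, contains $0$, and satisfies
$f^{-1}(W)\subset W$. Put $Q=\{z \in W \; ; \; |z|\geq r/M\}$.

\vspace{0.1cm}

\noindent {\it Claim 1}. Let $q_k \in C$ satisfy $0<|q_k|<r/M$ and $q_k\to0$. Let $q'_k$ be the first forward iterate of $q_k$ under $f$ having norm at least $r/M$.
Then a subsequence of $(q'_k)$ converges to a point of~$Q$. In particular $Q\neq\emptyset$.

\noindent {\it Proof of Claim 1}. By (\ref{cone}), $q'_k$ exists, all the iterates from $q_k$ to $q'_k$ lie in the compact set $C\cap\Delta$, and their number tends to
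infinity with~$k$. So every cluster point of $(q'_k)$ has all its backward iterates in $C\cap\Delta$, and its norm is at least $r/M$.

\vspace{0.1cm}

\noindent {\it Claim 2}. For every $p \in Q$, the compact set $Q(p)=Q\cap\Acc(p)$ is non-empty.

\noindent {\it Proof of Claim 2}. The points $p_k=f^{-k}(p)\in C\setminus\{0\}$ tend to $0$ by (\ref{cone}). Passing to a subsequence, we may assume that
$p_k/|p_k|\to v \in C$. Consider the Zariski-closed subsets
$$
\{\gamma \in \Gamma \; ; \; \gamma v \in F\} \qquad\text{and}\qquad \{\gamma \in \Gamma \; ; \; \gamma v \in E\}
$$
of $\Gamma$. The first is proper because $v\notin F$. So is the second. Otherwise $\Gamma v$ would span a non-zero $\Gamma$-invariant subspace of~$E$;
the determinant of $A$ on this subspace would have modulus greater than~$1$, whereas it equals~$1$ since $A \in D^1\Gamma$.
As $\Gamma$ is irreducible in the Zariski topology, there is $\gamma \in \Gamma$ such that both components of $w=\gamma v$ in $E\oplus F$ are non-zero.

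Since $a>b$, we can fix $l \geq 1$ such that $A^lw$ lies in the interior of $C$ and $A^{-l}w\notin C$. Take $h \in \calP$ fixing $0$ with $D_0h=A^l\gamma$, and put
$q_k=h(p_k)$ for large~$k$. Then
$$
q_k/|p_k| \to A^lw \qquad\text{and}\qquad f^{-2l}(q_k)/|p_k| \to A^{-l}w,
$$
so that $q_k \in C\setminus W$ for large~$k$. Because $f^{-1}(W)\subset W$, the points $q'_k$ of Claim~1 lie in $\calO(p)\setminus W$.
A subsequence of them converges to a point of $Q\subset W$, which therefore belongs to $\Acc(p)$. This proves Claim~2.

\vspace{0.1cm}

Order the sets $Q(p)$, $p \in Q$, by inclusion. By compactness, the members of a chain have a common point~$q$, and $Q(q)$ is a lower bound for the chain by
(\ref{nested}). Zorn's lemma gives a minimal set $Q(p)$. For $q \in Q(p)$, minimality and (\ref{nested}) yield $Q(q)=Q(p)$. Hence $q \in \Acc(q)$.
\end{proof}

For the other case we recall a lemma from Frobenius's proof of Jordan's theorem \cite{Frobenius}.

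\begin{lemma}
\label{frobenius}
Let $A,B$ be unitary matrices with $\Vert B-I\Vert<1/2$. If $A$ commutes with $[A,B]$, then $A$ commutes with~$B$.
\end{lemma}

\begin{proof}
The hypothesis says that $A$ commutes with $BAB^{-1}$. So each spectral projector $P$ of $A$ commutes with $P'=BPB^{-1}$, and
$(P-P')^3=P-P'$. Since $\Vert P-P'\Vert\leq2\Vert B-I\Vert<1$, we get $P=P'$. Thus $B$ commutes with all spectral projectors of~$A$.
\end{proof}

\begin{lemma}
\label{elliptic}
Suppose that $\Gamma=D_0G$ is non-solvable, that its Zariski closure is connected, and that all eigenvalues of its elements have modulus~$1$.
Then $\calP$ has a recurrent point.
\end{lemma}

\begin{proof}
Put $\Gamma$ in block upper triangular form with irreducible diagonal blocks, and let $\pi:\Gamma\to\GL(d,\C)$ be one of these blocks.
By Burnside's theorem, the irreducible group $\pi(\Gamma)$ contains a basis $\pi(\gamma_1),\ldots,\pi(\gamma_{d^2})$ of the space of $d\times d$ matrices.
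The functions $Z\mapsto{\rm tr}\,(Z\pi(\gamma_i))$ are linear coordinates on this space, and their moduli are at most $d$ on $\pi(\Gamma)$.
So $\pi(\Gamma)$ is a bounded group and preserves a positive definite Hermitian form. We may therefore choose linear coordinates in which the block diagonal part $u(\gamma)$
of every $\gamma \in \Gamma$ is unitary. The map $u:\Gamma\to{\rm U}(n)$ is a homomorphism with solvable kernel.

Let $\Gamma_1$ be the subgroup generated by the $\gamma \in \Gamma$ with $\Vert u(\gamma)-I\Vert<\delta$. Elements of distinct cosets of $\Gamma_1$ have images
at distance at least $\delta$ in the compact group ${\rm U}(n)$, so $\Gamma_1$ has finite index. By (a) it has the same Zariski closure as $\Gamma$, and by (b) it is
not solvable. Hence $u(\Gamma_1)$ is not abelian: there are $f,g \in G$ such that $u(D_0f)$ and $u(D_0g)$ do not commute and lie at distance less than $\delta$ from~$I$.
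Their inverses are equally close to~$I$. Conjugation by a diagonal matrix which is scalar on each block leaves $u$ unchanged, and it can make the off-diagonal blocks of
$D_0f^{\pm1}$ and $D_0g^{\pm1}$ arbitrarily small. After such a change of coordinates, Proposition~\ref{convergence} applies to $S=\{\id,f^{\pm1},g^{\pm1}\}$.

Let $U_j=\{u(D_0h) \; ; \; h \in S(j)\}$. Part~(1) of that proposition and Cauchy's estimate give
$\Vert u(D_0h)-I\Vert\leq\Vert D_0h-I\Vert\leq2\delta<1/2$ for $h \in S(j)$. Suppose that $A,B \in U_j$ do not commute. Both $R=[A,B]$ and $[R,A]$ belong to $U_{j+1}$, because $m\geq4$.
By Lemma~\ref{frobenius}, $A$ does not commute with~$R$. By the same lemma, $R$ does not commute with $[R,A]$. By induction every $U_j$ contains a
non-commuting pair. Thus $S(j)\neq\{\id\}$ for all~$j$, and part~(2) provides recurrent points.
\end{proof}

\begin{proof}[Proof of Theorem~A]
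Suppose that $\calP$ has no recurrent point. Let $G_0$ consist of the elements of $G$ whose linear part lies in the identity component of the Zariski closure of $D_0G$.
By~(a), $G_0$ is normal of finite index in~$G$, and $\Gamma_0=D_0G_0$ is Zariski dense in that component. By Lemma~\ref{hyperbolic} applied to $G_0$, all eigenvalues of
elements of $D^1\Gamma_0$ have modulus~$1$. The Zariski closure of $D^1\Gamma_0$ is connected by~(b), so Lemma~\ref{elliptic} applied to $D^1G_0$ shows that $D^1\Gamma_0$ is solvable.
Hence $\Gamma_0$ is solvable. The kernel of $G_0\to\Gamma_0$ lies in $\Diffone$, and it is solvable by Theorem~B. Therefore $G_0$ is solvable.
\end{proof}

\section{Towards Theorem~\ref{algebraic}: derived length and differential operators}

The first lemma is due to Martelo and Rib\'on \cite{MR}; see also Makedonskyi and Petravchuk \cite{MP}. The idea of the proof, which is to
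apply Lie's theorem over a field of first integrals, comes from these papers.

\begin{lemma}
\label{length}
Every solvable complex Lie subalgebra $\frg \subset \fields$ satisfies $D^{2n}\frg=0$.
\end{lemma}

\begin{proof}
Let $V_k$ be the $K$-span of $D^k\frg$ in the $n$-dimensional space $\bigoplus_i K\,\partial/\partial z_i$. These subspaces decrease to~$0$, and $[\frg,V_k]\subset V_k$.
Suppose that
$$
V_i=\cdots=V_j\neq V_{j+1},
$$
and let $s\geq1$ be the dimension of $E=V_j/V_{j+1}$ over~$K$. We will show that $j\leq i+s$. Such a run of equal subspaces then has at most $s+1\leq2s$ terms.
Since the drops $s$ add up to at most~$n$, at most $2n$ of the terms $V_0,V_1,\ldots$ are non-zero, which is the assertion.

The bracket induces an action of $\frg$ on $E$ satisfying $X\cdot(\varphi e)=X(\varphi)e+\varphi\,X\cdot e$ for $\varphi \in K$. Let $E_0\subset E$ and $K_0\subset K$ be the sets of
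elements annihilated by $D^j\frg$. Then $K_0$ is a field, and $E_0$ is $\frg$-invariant because $D^j\frg$ is an ideal. Moreover $E_0$ contains the classes of the elements of
$D^j\frg$, among which there is a $K$-basis $e_1,\ldots,e_s$ of~$E$. The Leibniz rule above gives $E_0=K_0e_1\oplus\cdots\oplus K_0e_s$.

Since $D^i\frg\subset V_j$, the solvable algebra $D^i\frg$ annihilates $K_0$, so it acts $K_0$-linearly on~$E_0$. By Lie's theorem this action is triangularizable over an algebraic
closure of~$K_0$. Triangular $s\times s$ matrices form a Lie algebra of derived length at most~$s$, so $D^{i+s}\frg$ acts trivially on~$E_0$. In particular
$[D^{i+s}\frg,D^j\frg]\subset V_{j+1}$. Read the other way round, this says that the classes of the elements of $D^{i+s}\frg\subset V_j$ lie in~$E_0$.
They too are therefore annihilated by $D^{i+s}\frg$, that is, $V_{i+s+1}\subset V_{j+1}$. This forces $j\leq i+s$.
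\end{proof}

The second lemma is what replaces the classification of solvable Lie algebras. Let $\calD$ be the set of linear differential operators $P:\fields\to K$ of the form
$$
P(X)=\sum_{i=1}^n\,\sum_{|\alpha|\leq2n} c_{i,\alpha}\,\partial^\alpha X_i, \qquad c_{i,\alpha}\in K.
$$
There are $\binom{3n}{n}$ multi-indices with $|\alpha|\leq2n$, so $\calD$ is a $K$-vector space of dimension at most~$N$.

\begin{lemma}
\label{stabilization}
Let $S\subset\Diff$ be symmetric, let $T_0\subset\fields$, and put
$$
T_k=\{w_*X \; ; \; w \in S^k,\; X \in T_0\}.
$$
If $P \in \calD$ vanishes on $T_N$, then it vanishes on $T_k$ for every~$k$.
\end{lemma}

\begin{proof}
Composition with $s \in S$ is an automorphism of the field~$K$. By the chain rule and the Leibniz rule, if $P \in \calD$ then the operator $P^s(X)=P(s_*X)\circ s$ also belongs to~$\calD$.
Let $\calD_k$ be the $K$-subspace of $\calD$ formed by the operators vanishing on~$T_k$. These subspaces decrease with~$k$, because $\id \in S$.
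Since $T_{k+1}=\bigcup_{s \in S}s_*T_k$, we have
$$
\calD_{k+1}=\{P \in \calD \; ; \; P^s \in \calD_k \text{ for all } s \in S\}.
$$
Hence $\calD_k=\calD_{k+1}$ implies $\calD_{k+1}=\calD_{k+2}$. As $\dim_K\calD\leq N$, the equality $\calD_k=\calD_{k+1}$ holds for some $k\leq N$, and the sequence is constant from there on.
\end{proof}

\section{Proof of Theorem~\ref{algebraic}}

Define iterated brackets $\beta_k$ of $2^k$ vector fields by $\beta_0(Y)=Y$ and
$$
\beta_{k+1}(Y_1,\ldots,Y_{2^{k+1}})=[\,\beta_k(Y_1,\ldots,Y_{2^k}),\,\beta_k(Y_{2^k+1},\ldots,Y_{2^{k+1}})\,],
$$
and put $\beta=\beta_{2n}$. We say that $\beta$ {\it vanishes on}\, a set if it is zero whenever all its arguments lie in that set. A Lie algebra $\frg\subset\fields$ satisfies $D^{2n}\frg=0$
if and only if $\beta$ vanishes on~$\frg$. Each argument of $\beta$ sits inside exactly $2n$ brackets. So when all arguments but one are fixed, each of the $n$ components of $\beta$
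is an operator in $\calD$ applied to the remaining argument.

\begin{proof}[Proof of Theorem~\ref{algebraic}]
Let $G$ be the group generated by~$S$. We assume that $S(1)$ generates a solvable group and prove that $G$ is solvable. Put
$$
T_k=\{\,w_*\log[s,t] \; ; \; w \in S^k,\; s,t \in S\,\}, \qquad T=\bigcup_{k\geq0}T_k.
$$
The set $\Exp(T)$ consists of all conjugates in $G$ of the commutators $[s,t]$, so it generates $D^1G$.
Since $w[s,t]w^{-1}=[wsw^{-1},wtw^{-1}]$ and $m=2N+1$, we have $\Exp(T_N)\subset S(1)$. By Lemma~\ref{dictionary}, $T_N$ generates a solvable Lie algebra.
By Lemma~\ref{length}, $\beta$ vanishes on~$T_N$.

We now free the arguments of $\beta$ one at a time. Suppose that $\beta$ is zero whenever its first $i$ arguments lie in $T$ and the others lie in~$T_N$, as we have just seen for $i=0$.
Fix such values for all the arguments except the one in position $i+1$. The components of $\beta$ are then operators in $\calD$ which vanish on $T_N$, and hence on $T$ by
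Lemma~\ref{stabilization}. By induction on~$i$, the bracket $\beta$ vanishes on~$T$.

Let $\frg$ be the Krull closure of the $\C$-linear span of~$T$. By multilinearity and continuity, $\beta$ vanishes on~$\frg$. The set $T$ is $G$-invariant and is contained in $\log G$,
so (\ref{logarithm}) shows that $[X,Y] \in \frg$ for all $X,Y \in T$. It follows that $\frg$ is a Lie algebra, and $D^{2n}\frg=0$. Lemma~\ref{dictionary}, applied to $\Sigma=\Exp(T)$,
now shows that $D^1G$ is solvable. Hence so is~$G$. The second assertion of the theorem follows from the first by induction on~$j$.
\end{proof}

\end{document}
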